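# A limit law for the Newton–Raphson basins of the planar circular restricted five-body problem

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the Newton–Raphson basins of the planar circular restricted five-body problem (CR5BP) in the limit in which the mass parameter $\mu$ tends to zero. The three libration points between the peripheral primaries attract all but a vanishing fraction of the initial conditions. Their basins do not approach limiting shapes. They mix at every fixed scale, in positive proportions that depend only on the polar angle and are uniquely determined by an explicit linear integral equation. The number of iterations, divided by $\log(1/\mu)$, has a limiting distribution governed by the same operator. It follows that, on all sufficiently fine grids, the basin entropy is not maximal at the critical mass parameter. The proofs are analytic and cover every regular ring of equal primaries around a central mass.

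## 1 Introduction

The libration points of a restricted $N$-body problem are usually located with the Newton–Raphson method. Three questions then arise: which point is reached from a given initial condition, how many iterations are needed, and how predictable the outcome is.

Ollöngren (1988) introduced the model in which three equal primaries form an equilateral triangle around a central mass. Bang and Elmabsout (2004) studied the equilibria of the corresponding problem for a general regular polygon.

Zotos and Suraj (2018) explored the three questions numerically for Ollöngren's model. They observed that the basins of $L_3,L_4,L_5$ grow as $\mu$ decreases, and that the most probable number of iterations rises to 23 at $\mu=0.001$. They found the largest basin entropy at $\mu^*\approx0.98617$, where the number of equilibria changes. Related models were later surveyed by Suraj et al. (2019a,b) and Kumar et al. (2020), again numerically. De Leo (2018) reviews how little is proved about Newton maps of the real plane. We know of no earlier theorem giving the areas of these basins or the distribution of the number of iterations.

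Here we answer all three questions as $\mu\to0$. At $\mu=0$ the equilibria fill a circle. For small $\mu$ the iterates approach this circle, and their distance from it, on a logarithmic scale, follows a tent map. About once every $\log(1/\mu)$ steps the Hessian is so nearly singular that the polar angle jumps appreciably. These jumps select the attractor.

Several ingredients have precedents. Griewank and Osborne (1983) found chaotic Newton iterates near irregular singular roots. At a frozen angle our radial map resembles $z^2+\lambda/z^2$, whose Julia sets converge to a disc as $\lambda\to0$ (Devaney and Garijo 2008). Dolgopyat and Wright (2010) obtained Markov jump limits for metastable expanding maps. Our proof adapts the idea of perturbed test functions (Evans 1989), but it uses no theorem from these four works.

Section 2 describes the model, and Section 3 analyses the iteration near the circle. The main theorem is stated and proved in Section 4 and applied to the basin entropy in Section 5. Sections 6 and 7 contain the conclusions and some open questions.

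## 2 Description of the mathematical model

Place $\nu\ge2$ unit masses at the $\nu$-th roots of unity and a mass $\beta$ at the origin. Put $\mu=1/(1+\beta)$ and $s=\frac14\sum_{j=1}^{\nu-1}\csc(\pi j/\nu)$. With unit angular velocity, the effective potential at $z=re^{i\theta}$ is

$$
\Omega=\frac{r^2}{2}+\frac1r+\varepsilon V,\qquad
V=\sum_{j=1}^{\nu}\frac1{|z-e^{2\pi ij/\nu}|}-\frac sr,\qquad
\varepsilon=\frac1{\beta+s}.\tag{1}
$$

Thus $\varepsilon/\mu\to1$ as $\mu\to0$. The CR5BP is the case $\nu=3$, where $\Omega(\sqrt3\,z)/3$ is the potential of Zotos and Suraj. This rescaling only dilates the basins. The Newton–Raphson map is

$$
\mathcal N(z)=z-H(z)^{-1}\nabla\Omega(z),\qquad H=D^2\Omega .
$$

An orbit that reaches a point where $\mathcal N$ is undefined counts as non-converging.

The restriction of $V$ to the unit circle is

$$
h(\theta)=\sum_{j=1}^{\nu}\frac1{2|\sin(\theta/2-\pi j/\nu)|}-s .
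$$

Every summand has a positive second derivative, so $h''>0$ between the *poles* $2\pi j/\nu$. By symmetry, $h'$ vanishes exactly at the angles $\theta_j=(2j-1)\pi/\nu$. Let $\Gamma$ be the circle with the poles and the $\theta_j$ removed. It consists of $2\nu$ open *arcs*.

Put $q=h''/h'$. If $\varphi=\theta-\theta_j$ and $t$ is the signed angular distance from a pole, then

$$
q=\frac1\varphi+O(\varphi)\quad(\varphi\to0),\qquad q=-\frac2t+O(t)\quad(t\to0).\tag{2}
$$

Throughout, $\varepsilon$ is small, and the positive constants $c,C$ do not depend on it. We write $x\asymp y$ when $cy\le x\le Cy$. A hat denotes the value of a coordinate after one iteration.

## 3 The equilibrium points and the iteration near the unit circle

In this section $\theta$ stays at a fixed positive distance from the poles, and constants may depend on that distance. Along each such ray $\Omega_{rr}>0$, and $G=\Omega_r$ increases from $-\infty$ to $+\infty$. Hence $(G,\theta)$ are coordinates.

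By reflection symmetry, the point $A_j$ with $G=0$ and $\theta=\theta_j$ is an equilibrium. For $\nu=3$ these are the points $L_3,L_4,L_5$ of Zotos and Suraj.

### 3.1 A single step

**Lemma 1.** Put $\rho=|G|+\varepsilon$ and $\eta_0=-\varepsilon h'/(G+\varepsilon h'')$. Suppose that $\rho$ is small and $|G+\varepsilon h''|\ge c\rho$. The radial and tangential components of the Newton step satisfy

$$
\xi=-\tfrac13G+O(\rho|G|+\varepsilon|\eta_0|),\qquad \eta=\eta_0(1+O(\rho)).\tag{3}
$$

If $\eta_0$ is also small, then

$$
\begin{aligned}
\hat\theta-\theta&=\eta_0\big(1+O(\rho+|\eta_0|^2)\big),\\
\hat G&=-\tfrac13G^2+\tfrac32\eta_0^2+O\big((\rho+|\eta_0|)(|G|^2+|\eta_0|^2)\big).
\end{aligned}\tag{4}
$$

The estimates also hold for complex $G$ and for complex $\theta$ near the real axis.

*Proof.* We have $r=1+O(\rho)$. Since $V_\theta(r,\theta_j)=0$ and $\theta_j$ is a simple zero of $h'$, the quotient $V_\theta/h'$ is analytic. In the polar frame, therefore,

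$$
\nabla\Omega=\big(G,\ \varepsilon h'(1+O(\rho))\big),\quad H_{11}=3+O(\rho),\quad H_{12}=O(\varepsilon|h'|),
$$

$$
H_{22}=G/r+\varepsilon V_{\theta\theta}/r^2=G+\varepsilon h''+O(\rho^2).
$$

Eliminating $\xi$ from $H(\xi,\eta)^T=-\nabla\Omega$ gives (3). The first formula in (4) follows from $\hat\theta-\theta=\arctan(\eta/(r+\xi))$.

For the step $v=(\xi,\eta)$, Taylor's formula gives $\nabla\Omega(z+v)=\frac12D^3\Omega(z)[v,v]+O(|v|^3)$. The cubic part of $((1+\xi)^2+\eta^2)^{-1/2}$ is $-\xi^3+\frac32\xi\eta^2$. So the radial component of the new gradient is

$$
-3\xi^2+\tfrac32\eta^2+O\big((\rho+|v|)|v|^2\big).
$$

The rotation of the polar frame contributes $O(|v|^3)$. Substituting (3) proves (4). All the functions involved are analytic, so the same calculation applies to complex arguments. ∎

Let $B_j$ be the basin of $A_j$. For $z\in B_j$, let $N(z)$ be the first $n$ with $|\mathcal N^n(z)-A_j|\le\mu^2$. Put

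$$
\kappa=\varepsilon h''(\theta_j),\qquad \Lambda=\log(3/\kappa)=\log(1/\mu)+O(1).
$$

**Lemma 2.** For a small fixed $c_0$, the set $\Delta_j=\{|G|\le2c_0\varepsilon,\ \varphi^2\le c_0\varepsilon\}$ is forward invariant and lies in $B_j$. The time $\tau$ of first entry into $\Delta_j$ satisfies $\tau\le N\le\tau+O(\log\Lambda)$ on $B_j$.

*Proof.* Put $t=\max(|G|/2,\varphi^2)/\varepsilon$. In $\Delta_j$ we have $\eta_0=-\varphi(1+O(t+\varepsilon))$. By (4),

$$
\hat\varphi=O\big((t+\varepsilon)|\varphi|\big),\qquad |\hat G|\le1.6\,\varphi^2+CG^2,
$$

where the coefficient $1.6$ holds for small $c_0$. Thus one step multiplies $t$ by at most $0.8$, and two steps replace it by at most $Ct(t+\varepsilon)^2$. After $O(\log\Lambda)$ steps $t\le\varepsilon^4$, and the orbit is within $\mu^2$ of $A_j$. Finally, the disc of radius $\mu^2$ about $A_j$ lies in $\Delta_j$. ∎

### 3.2 Logarithmic coordinates

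Over each arc define $p$, $\ell$ and $Y$ by

$$
|h'(\theta)|=\sqrt2\,h''(\theta_j)e^{-p},\qquad \ell=\Lambda+p,\qquad
G=\sqrt2\,\varepsilon|h'|\sinh Y=6e^{-\ell}\sinh Y .
$$

The coordinate $p$ increases from $-\infty$ at the pole to $+\infty$ at $\theta_j$. We work in the strip $|Y|\le\ell$ and write

$$
a=\ell-Y,\qquad d=\ell-|Y|.
$$

Then

$$
|G|=3e^{-d}(1-e^{-2|Y|}),\qquad \varepsilon|h'|=3\sqrt2\,e^{-\ell},\qquad \kappa=3e^{p-\ell}.\tag{5}
$$

Errors will be measured by the weight

$$
\omega=e^{-|Y|}+e^{-||Y|-p|}+e^{-d}+e^{-|p-\Lambda/2|}.
$$

**Lemma 3.** The following statements hold wherever $\omega$ is sufficiently small.

1. If $|Y|>p$, then $(\hat Y,\hat p)=(\ell-2|Y|,\ p)+O(\omega)$, over the same arc.
2. If $|Y|<p<\Lambda/2$, then $(\hat Y,\hat p)=(\Lambda-|Y|,\ 2p-|Y|)+O(\omega)$, and $\hat\varphi$ has the sign of $Y\varphi$.
3. If $|Y|<p$ and $p>\Lambda/2$, then the point lies in $\Delta_j$.

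In cases 1 and 2, the first and second derivatives of the remainders are also $O(\omega)$.

*Proof.* In case 1, (5) shows that $\rho$ and $\varepsilon/|G|\asymp e^{p-|Y|}$ are $O(\omega)$, and that $|\eta_0|=\sqrt2e^{-|Y|}(1+O(\omega))$. Also $\eta_0/\varphi=O(\varepsilon/|G|)$, so $\hat p=p+O(\omega)$. With $X=\ell-2|Y|$, formula (4) gives

$$
\hat G=3e^{-2|Y|}(1+O(\omega))-3e^{-2d}(1+O(\omega))
=6e^{-\ell}\big(\sinh X+O(\omega\cosh X)\big).
$$

Hence $\sinh\hat Y=\sinh X+O(\omega\cosh X)$, and $\hat Y=X+O(\omega)$.

In case 2 we have $\rho\asymp\varepsilon\le C\varphi^2$, $\varphi^2=2e^{-2p}(1+O(\varphi^2))$ and $|G|/\kappa=e^{|Y|-p}(1+O(\omega))$. Formula (4) gives

$$
\hat\varphi=\varphi\Big(\frac G{G+\kappa}+O(\varphi^2)\Big)=\operatorname{sgn}(Y)\,\varphi\,e^{|Y|-p}(1+O(\omega)),\qquad
\hat G=3e^{-2p}(1+O(\omega)).
$$

Thus $\hat p=2p-|Y|+O(\omega)$ and $\sinh\hat Y=\frac12e^{\Lambda-|Y|}(1+O(\omega))$. Since $\Lambda-|Y|>|Y|$, the formula for $\hat Y$ follows.

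In case 3, $|G|\le\kappa e^{|Y|-p}$ and $\varphi^2\le C\varepsilon e^{\Lambda-2p}$. Both are small multiples of $\varepsilon$.

The calculations for cases 1 and 2 hold on complex polydiscs of a fixed small radius in $(Y,p)$, with $|Y|$ and $|h'|$ continued analytically. Cauchy's inequalities then bound the derivatives. ∎

### 3.3 Transport of densities

Densities in the strip refer to the measure $dY\,dp$. Let $f^e$ be the part of $f$ that is even in $Y$. The tent map $Y\mapsto\ell-2|Y|$ transports $f$ to

$$
\mathcal Tf(Y,p)=f^e(a/2,\,p).
$$

We shall use three properties of $\mathcal T$.

- **(T1)** It is positive, preserves constants and integrals in $Y$, and reduces the variation in $Y$ by at least half. Hence $|\mathcal T^nf-\bar f|\le2^{-n}\operatorname{Var}_Yf$, where $\bar f$ is the mean over $[-\ell,\ell]$.
- **(T2)** $|\nabla\mathcal T^nf|\le C\,\mathcal T^n|\nabla f|$ uniformly in $n$, because the $n$-step inverse branches have partial derivatives bounded by 1.
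- **(T3)** The tent map sends $d$ to $\min(2d,2\ell-2d)$.

Now let $f$ be the same on the two arcs adjacent to $\theta_j$. Transport it by the affine maps of cases 1 and 2, and discard the part in case 3. The map in case 2 is two-to-one with Jacobian of modulus 2. The result on either arc is therefore

$$
\mathcal Pf=\mathbf 1_{\{a>2p\}}\mathcal Tf+\mathbf 1_{\{p<a<\min(2p,\Lambda)\}}\,f^e(a-p,\,a/2).\tag{6}
$$

**Lemma 4.** Let $u$ be a Borel function on the plane with $0\le u\le1$, and let $f$ be Lipschitz on the strip. If $f$ is supported over a fixed compact subset of one arc, then

$$
\Big|\int(u\circ\mathcal N)f-\int u\,\mathcal Tf\Big|\le C\int\omega\,(|f|+|\nabla f|).
$$

The same bound holds with $\mathcal P$ in place of $\mathcal T$ if $u=0$ on $\Delta_j$ and $f$ is supported in $1\le p\le2\Lambda$ and is the same on both arcs adjacent to $\theta_j$. In that case the integrals extend over both arcs.

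*Proof.* Take a cutoff $\zeta$, with bounded gradient, that equals 0 where $\omega\ge c$ and 1 where $\omega\le c/2$. Discarding $(1-\zeta)f$ costs at most $C\int\omega|f|$. For small $c$, Lemma 3 applies on the support of $\zeta f$, and in the first assertion only case 1 occurs. In the second assertion, case 3 contributes nothing because $\Delta_j$ is forward invariant.

On each remaining component write $\mathcal N=S+R$, with $S$ the affine map of Lemma 3, and put $F_t=S+tR$ for $0\le t\le1$. The matrices $DF_t$ have uniformly bounded inverses. For smooth $u$, integration by parts gives

$$
\frac d{dt}\int(u\circ F_t)\,\zeta f=-\int(u\circ F_t)\operatorname{div}\big(\zeta f\,(DF_t)^{-1}R\big).
$$

By Lemma 3 the right side is bounded by $C\|u\|_\infty\int\omega(|f|+|\nabla f|)$. This bounds the total variation distance between the two transported measures, so it also covers Borel functions $u$. ∎

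## 4 The basins of attraction

For $\theta\in\Gamma$ define

$$
\mathcal Lw(\theta)=\int_{-\pi/2}^{\pi/2}\big[w(\theta+\alpha)-w(\theta)\big]k(\theta,\alpha)\,d\alpha,\qquad
k=\frac1{2\sin^2\!\alpha\,\sqrt{2+(\cot\alpha+q(\theta))^2}}.\tag{7}
$$

The difference $k-1/(2|\alpha|)$ is bounded, locally uniformly in $\theta\in\Gamma$. For bounded $w$ we can therefore define $\mathcal Lw$ as the distributional limit of the integrals over $|\alpha|>t$ as $t\to0$. Since $\cot\alpha-1/\alpha$ is bounded, we also have, with absolute constants,

$$
k\asymp\frac1{|\alpha|\,(|\alpha|+|1+q\alpha|)}.\tag{8}
$$

**Theorem.** Let $\nu\ge2$.

**(a)** For every $\lambda\ge0$ and every $j$ there is exactly one bounded continuous function $w_j^\lambda$ on $\Gamma$ such that

$$
\mathcal Lw_j^\lambda=\lambda w_j^\lambda\ \text{ on }\Gamma,\qquad \lim_{\theta\to\theta_i}w_j^\lambda(\theta)=\delta_{ij}\quad(1\le i\le\nu).\tag{9}
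$$

The functions $w_j^0$ are strictly positive on $\Gamma$, and their sum is 1.

**(b)** For every $f\in L^1(\mathbb R^2)$ and $\lambda\ge0$,

$$
\lim_{\mu\to0}\int_{B_j}e^{-\lambda N(z)/\log(1/\mu)}f(z)\,dx\,dy=\int_{\mathbb R^2}w_j^\lambda(\theta)f(z)\,dx\,dy .
$$

**(c)** Let the initial condition be random with any fixed density $f$. With probability tending to 1 it lies in some $B_j$. The pair $(j,\,N/\log(1/\mu))$ converges in law to a pair $(J,T)$ with $0<T<\infty$ almost surely, and

$$
\mathbb E\big[e^{-\lambda T};\,J=j\big]=\int w_j^\lambda f .
$$

Formally, $\mathcal L$ generates a jump process on the circle, and $J$ and $T$ are its place and time of absorption. The proof does not need this interpretation.

Fix $\lambda\ge0$. Let $u=u_j$ equal $e^{-\lambda\tau/\Lambda}$ on $B_j$ and 0 elsewhere. Then $u=e^{-\lambda/\Lambda}\,u\circ\mathcal N$ outside $\Delta_j$, and $|u-u\circ\mathcal N|\le\lambda/\Lambda$ everywhere. Lemma 4 yields, for the respective classes of $f$,

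$$
\Big|\int u\,(f-\mathcal Tf)\Big|,\ \ \Big|\int(1-u)(f-\mathcal Pf)\Big|\ \le\ C\int(\omega+\Lambda^{-1})(|f|+|\nabla f|).\tag{10}
$$

Take any sequence $\mu\to0$. Pass to a subsequence along which, for every $j$, the means

$$
\bar u_j(\theta)=\frac1{2\ell}\int_{-\ell}^{\ell}u_j\,dY
$$

converge weak-$*$ on compact subsets of $\Gamma$, and call the limits $w_j$. They satisfy $w_j\ge0$ and $\sum_j w_j\le1$. We usually omit the index $j$. Put $m=\lceil2\log_2\Lambda\rceil$.

We shall use the following standard fact. If maps converge locally in $C^1$, on an open set of full measure, to a local diffeomorphism, then their pushforwards of a fixed integrable density converge in $L^1$. In particular, $G=\pm3e^{-d}+o(1)$ at the two ends of the strip. So a fixed integrable function of $(d,p)$ at either end defines densities in the plane that converge in $L^1$.

### 4.1 Case I: Angles away from the attractors

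**Lemma 5.** The functions $u$ converge weak-$*$ in $L^\infty(\mathbb R^2)$ to $w(\theta)$.

*Proof.* By density, it suffices to test against a smooth $f$ with compact support over one arc and away from $r=0$ and $r=1$. On compact sets avoiding these radii, $\mathcal N$ converges in $C^1$ to the local diffeomorphism

$$
\mathcal N_0:(r,\theta)\mapsto\Big(\frac{3r}{r^3+2},\ \theta\Big).
$$

Let $f_n$ be the pushforward of $f$ by $\mathcal N_0^n$. For fixed $n$ we have $\int uf=\int uf_n+o(1)$.

The iterates of $\mathcal N_0$ tend to $r=1$ from below. There $\mathcal N_0$ acts as $d\mapsto2d+O(e^{-d})$, with the same bound on the derivatives of the remainder. For large $n$, the density $f_n$, written in $(d,p)$, is thus supported in $c2^n\le d\le D:=C2^n$. Moreover $F=|f_n|+|\nabla f_n|$ has integral at most $C^n$.

Apply (10) to $\sum_{i<m}\mathcal T^if_n$ and use (T2):

$$
\Big|\int u\,(f_n-\mathcal T^mf_n)\Big|\le C\sum_{i<m}\int(\omega+\Lambda^{-1})\,\mathcal T^iF .
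$$

Keep $n$ fixed. The terms containing $\Lambda^{-1}$ total $O(m/\Lambda)$.

If $2^iD\le\ell/2$, then (T3) gives $\omega\le\exp(-c2^{n+i})+Ce^{-\Lambda/2}$ on the support of $\mathcal T^iF$.

If $2^iD>\ell/2$, then (T1) applied to $\mathbf 1_{\{d\le D\}}$ gives $\mathcal T^iF=O(1/\Lambda)$. Since $\int\omega\,dY=O(1)$, these terms also total $O(m/\Lambda)$.

Finally, $\mathcal T^mf_n=\bar f_n+O(\Lambda^{-2})$, and $f_n$ has the same angular marginal as $f$. Therefore

$$
\limsup\Big|\int uf-\int wf\Big|\le C^n\exp(-c2^n).
$$

Let $n\to\infty$. ∎

**Lemma 6.** The limit satisfies $\mathcal Lw=\lambda w$ on $\Gamma$.

*Proof.* Take a smooth $\psi(p)$ with compact support in one arc, and a large fixed $M$. With $\chi(x)=\min(1,\max(0,1-x))$, set

$$
f=\psi\,\chi(M-d),\qquad f_1=\psi\,\chi(|Y|-M),\qquad f_2=f-f_1 .
$$

The support of $f$ misses $\Delta_j$, and $\int\omega(|f_2|+|\nabla f_2|)=O(e^{-M})+o(1)$. Applying Lemma 4 to $f_2$ gives

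$$
(e^{\lambda/\Lambda}-1)\int uf=\int(u\circ\mathcal N)f_1-\int u\,(f-\mathcal Tf_2)+O(e^{-M})+o(1).\tag{11}
$$

The left side tends to $2\lambda\int w\psi\,dp$.

The function $f-\mathcal Tf_2$ vanishes for $d>2M+2$. At each end of the strip it is a function of $(d,p)$ independent of $\varepsilon$, and its integral in $Y$ equals that of $f_1$. By Lemma 5,

$$
\int u\,(f-\mathcal Tf_2)\to\iint w(\theta)f_1\,dY\,dp .
$$

On the support of $f_1$ we have $G=O(\varepsilon)$. Off the curve where the denominator below vanishes, (3) shows that $\mathcal N$ converges locally in $C^1$ to

$$
(Y,\theta)\mapsto e^{i\theta}(1+i\tan\alpha),\qquad
\tan\alpha=-\frac{h'}{h''+\sqrt2\,|h'|\sinh Y}.
$$

This is a local diffeomorphism, because $\tan\alpha$ and $\partial_Y\tan\alpha$ are nonzero. Its image has polar angle $\theta+\alpha$. Lemma 5 and (11) now give

$$
\lambda\int w\psi\,dp=\frac12\iint\big[w(\theta+\alpha)-w(\theta)\big]\chi(|Y|-M)\,\psi\,dY\,dp+O(e^{-M}).
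$$

The formula for $\tan\alpha$ implies $(\cot\alpha+q)^2=2\sinh^2Y$, and hence $\frac12|dY|=k\,|d\alpha|$. It also implies $|Y|=\log(\sqrt2/|\alpha|)+O(|\alpha|)$ for small $\alpha$. Up to an error $O(e^{-M})$ in the integral, the factor $\chi(|Y|-M)$ is therefore an average of cutoffs $|\alpha|>t$ with $t\asymp e^{-M}$. Let $M\to\infty$. ∎

### 4.2 Case II: Angles close to an attractor

We must show that an orbit whose angle is close to $\theta_j$ usually converges to $A_j$ quickly. The sets $\Delta_j$ shrink with $\mu$, so this needs an estimate that is uniform up to $p\asymp\Lambda$.

**Lemma 7.** On both arcs adjacent to $\theta_j$,

$$
\int_2^\infty(1-w_j)\,p^{-1/2}\,dp<\infty .
$$

*Proof.* Put $v=1-u_j\ge0$. Let $\gamma(p)$ be piecewise linear, equal to 1 on $[2,2\Lambda-1]$ and to 0 outside $[1,2\Lambda]$. The last term of (6) is present only when $a/2<p<\Lambda$, and there $\gamma(a/2)\le\gamma(p)$. We apply (10) to two functions.

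*First function.* For $f=p\,\gamma(p)$, formula (6) gives $f-\mathcal Pf\ge\gamma(p)(p-a/2)_+$. The right side of (10) is $O(\Lambda^2)$. Split the region $a<2p$ according to whether $p-a/2$ exceeds $\sqrt\Lambda$. The part where it does not has area $O(\Lambda^{3/2})$ within $p\le2\Lambda$, so

$$
\int_{\{a<2p\}}v\gamma\le C\Lambda^{3/2}.\tag{12}
$$

*Second function.* Choose a smooth $\sigma$ on $[0,\infty)$, vanishing beyond 3, such that

$$
\int_0^\infty\sigma=0,\qquad \sigma(x)\ge(2/x)^{3/2}\mathbf 1_{[1,2]}(x)-\tfrac9{10}\mathbf 1_{[0,2]}(x).\tag{13}
$$

This is possible because the right side has integral $4\sqrt2-\frac{29}5<0$. For $1\le p\le2\Lambda$ put

$$
\sigma_p(Y)=\sigma(a/p),\qquad g=1+\sum_{n<m}\mathcal T^n\sigma_p,\qquad f=\gamma(p)\,p^{-3/2}g .
$$

Since $3p\le2\ell$, the function $\sigma_p$ has mean zero. By (T1), $|\mathcal T^n\sigma_p|\le C2^{-n}$. By (T3), $\mathcal T^n\sigma_p$ vanishes for $d>3p\,2^n$. Consequently

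$$
|g-1|\le C\min(1,p/d),\qquad g-\mathcal Tg=\sigma_p+O(\Lambda^{-2}).
$$

In particular, $g=1+O(p/\Lambda)$ for $|Y|\le p$. Properties (T1) and (T2) also give

$$
|\nabla g|\le\frac Cp\sum_{n<m}\mathcal T^n\mathbf 1_{\{a\le3p\}}\le\frac Cp\sum_{n<m}\Big(\frac p\Lambda+2^{-n}\Big)\le C .
$$

Thus $|f|+|\nabla f|\le Cp^{-3/2}$, and the right side of (10) is bounded.

By (6),

$$
f-\mathcal Pf=(f-\mathcal Tf)+\mathbf 1_{\{a<2p\}}f^e(a/2,p)-\mathbf 1_{\{p<a<\min(2p,\Lambda)\}}f^e(a-p,a/2).
$$

In both of the last two terms, the first argument of $f^e$ is smaller than the second, and the second is at most $p$. So $g=1+O(p/\Lambda)$ in both, and (13) yields

$$
\begin{aligned}
f-\mathcal Pf&\ge\gamma p^{-3/2}\Big[\big(\tfrac1{10}-Cp/\Lambda\big)\mathbf 1_{\{a<2p\}}-C\Lambda^{-2}\Big]\\
&\ge\gamma\Big(\tfrac1{20}p^{-3/2}-C\Lambda^{-3/2}\Big)\mathbf 1_{\{a<2p\}}-C\gamma\,p^{-3/2}\Lambda^{-2}.
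\end{aligned}
$$

Multiply by $v$, integrate, and use (10) and (12). This gives

$$
\int_{\{a<2p\}}v\gamma\,p^{-3/2}\le C .
$$

Restrict the integral to $2\le p\le P$, with $P$ fixed. Lemma 5 gives $2\int_2^P(1-w_j)p^{-1/2}dp\le C$, where $C$ does not depend on $P$. ∎

### 4.3 Analysis of the limiting problem

Write $\Delta_\alpha w=w(\theta+\alpha)-w(\theta)$.

**Lemma 8.** Let $w$ be bounded, and let $F=\mathcal Lw$ be locally bounded on $\Gamma$. Then $w$ has a continuous representative on $\Gamma$.

Suppose further that $F$ is continuous. Let $b$ be integrable and $C^1$ near a point $\theta_*\in\Gamma$ at which $w-b$ has a global maximum. For every measurable $I\subset(-\pi/2,\pi/2)$ bounded away from 0, we have at $\theta_*$

$$
F\le\int_I\Delta_\alpha w\;k\,d\alpha+\int_{I^c}\Delta_\alpha b\;k\,d\alpha .\tag{14}
$$

*Proof.* Let $\mathcal L_tw=\int_{|\alpha|<t}\Delta_\alpha w\,d\alpha/(2|\alpha|)$. For $\zeta\in C_c^\infty(\Gamma)$, the distribution $F_1=\mathcal L_{\pi/2}(\zeta w)$ is bounded. Indeed, $k-1/(2|\alpha|)$ is locally bounded, and the commutator of $\mathcal L_{\pi/2}$ with $\zeta$ has a bounded kernel.

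Let $J_t$ be convolution with $\mathbf 1_{\{t<|\alpha|<\pi/2\}}/(2|\alpha|)$. This kernel has mass $m_t=\log(\pi/2t)$, and

$$
(m_t-\mathcal L_t)(\zeta w)=J_t(\zeta w)-F_1 .
$$

The operator $\mathcal L_t$ generates a Lévy process on the circle. Hence $(m_t-\mathcal L_t)^{-1}$ is convolution with a positive measure of mass $1/m_t$. Since $J_t(\zeta w)$ is continuous, $\zeta w$ lies within $\|F_1\|_\infty/m_t$ of a continuous function. Letting $t\to0$ proves continuity.

For the second assertion fix a small $t$. Near $\theta_*$, the distribution $\mathcal L_tw$ is the continuous function

$$
F-\int_{|\alpha|>t}\Delta_\alpha w\;k\,d\alpha-\int_{|\alpha|<t}\Delta_\alpha w\,\Big(k-\frac1{2|\alpha|}\Big)d\alpha ,
$$

and the last integral is $O(t)$. Let $w_\delta$ be a mollification of $w$, and let $c>0$. The maximum points of $w_\delta-b-c(\theta-\theta_*)^2$ on $|\theta-\theta_*|\le2t$ tend to $\theta_*$ as $\delta\to0$. At these points $\mathcal L_tw_\delta\le\mathcal L_tb+Cc$.

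Since $\mathcal L_t$ commutes with mollification, letting $\delta\to0$ and then $c\to0$ gives $\mathcal L_tw(\theta_*)\le\mathcal L_tb(\theta_*)$. Now use $\Delta_\alpha w\le\Delta_\alpha b$ outside $I$ and let $t\to0$. ∎

**Lemma 9.** The limit $w_j$ solves (9), and (9) has at most one bounded solution.

*Proof. Boundary values.* By Lemmas 6 and 8, $v=1-w_j$ is continuous and $\mathcal Lv\ge-\lambda$. Use $\varphi$ as coordinate, and suppose that $v(\varphi_0)>0$ for some small $\varphi_0\neq0$. Choose a $C^1$ function $b$ with

- $0\le b\le1$ and $b(\varphi_0)=0$;
- $b=1$ for $|\varphi-\varphi_0|\ge|\varphi_0|/2$;
- $|b'|\le C/|\varphi_0|$.

Then $v-b$ has a global maximum at some $\varphi$ with $|\varphi|\asymp|\varphi_0|$ and $v(\varphi)\ge v(\varphi_0)$. Put

$$
P=\log(1/|\varphi|),\qquad I=\{\alpha:\ \varphi^2\le|\varphi+\alpha|\le|\varphi|/2\}.
$$

By (2) and (8),

$$
k\asymp\frac{|\varphi|}{|\alpha|\,(|\alpha\varphi|+|\varphi+\alpha|)} .
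$$

On $I$ this is comparable to $1/|\varphi+\alpha|$. Hence $\int_Ik\ge cP$, and by Lemma 7

$$
\int_Iv(\varphi+\alpha)\,k\,d\alpha\le C\int_2^{2P+C}v\,dp\le C\sqrt P ,
$$

where the integral in $p$ covers both arcs.

Outside $I$ we have $k\le C\varphi^{-2}$ where $|\varphi+\alpha|<\varphi^2$, and $k\le C|\varphi|/(|\alpha|(|\alpha|+|\varphi|))$ elsewhere. Since $|\Delta_\alpha b|\le C\min(1,|\alpha/\varphi|)$, the second integral in (14) is bounded. Thus

$$
-\lambda\le C\sqrt P-cP\,v(\varphi)+C,
$$

so $v(\varphi_0)\le CP^{-1/2}$. This proves $w_j\to1$ at $\theta_j$. The limits at the other $\theta_i$ follow from $0\le w_j\le1-w_i$.

*A barrier at the poles.* Let $b=-\log|\sin(\nu\theta/2)|\ge0$. We claim that $\mathcal Lb\to-\infty$ at each pole. At signed distance $t$ from the pole put $\alpha=tx$. By (2) and (8),

$$
k\,|d\alpha|\asymp\frac{|dx|}{|x|\,(|tx|+|1-2x|)} .
$$

For $|\alpha|\le\pi/\nu$ we have $\Delta_\alpha b=-\log|1+x|+O(|\alpha|)$. The interval $\frac14\le x\le\frac34$ therefore contributes at most $-c\log(1/|t|)$. The rest of this range contributes at most

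$$
C\int_{\mathbb R}\frac{\big|\log|1+x|\big|+\min(1,|x|)}{|x|\,(1+|x|)}\,dx<\infty .
$$

For $|\alpha|>\pi/\nu$ we have $k\le C|t|$ and $\Delta_\alpha b\le b(\theta+\alpha)$, which is integrable. The claim follows.

*Uniqueness.* Let $w$ be the difference of two solutions, and suppose that $\sup w>0$. For small $\delta>0$, the function $w-\delta b$ has a positive maximum at a point of $\Gamma$. There (14), with $I$ empty, gives $0\le\lambda w\le\delta\mathcal Lb$. These maximum points thus stay a fixed distance from the poles. Letting $\delta\to0$, and recalling that $w\to0$ at every $\theta_i$, we find that $w$ attains its supremum at some $\theta_*\in\Gamma$.

Apply (14) there with the zero test function and $I=\{|\alpha|>t\}$, for every $t>0$. Since $k>0$, it follows that $w=\sup w$ on $\Gamma\cap(\theta_*-\pi/2,\theta_*+\pi/2)$. That interval contains some $\theta_i$, which is a contradiction. The same argument applies to $-w$. ∎

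*Proof of the Theorem.* Lemma 9 gives existence and uniqueness in (a). For $\lambda=0$, the function $1-\sum_jw_j^0$ has zero boundary values, so it vanishes by the uniqueness argument. If $w_j^0$ vanished at a point of $\Gamma$, the last step of that argument, applied repeatedly to $-w_j^0$, would make it vanish everywhere. This contradicts its limit at $\theta_j$, and (a) is proved.

By uniqueness, the limit in Lemma 5 does not depend on the subsequence. By Lemma 2, $e^{-\lambda\tau/\Lambda}-e^{-\lambda N/\log(1/\mu)}\to0$ uniformly on $B_j$. This proves (b).

By (b), $w_j^\lambda$ increases as $\lambda\downarrow0$. Its limit solves $\mathcal Lw=0$ and lies between $w_j^1$ and $w_j^0$, so it has the boundary values in (9). By Lemmas 8 and 9 it equals $w_j^0$. The continuity theorem for Laplace transforms now gives the convergence in (c), with $T<\infty$.

Finally, $w_j^\lambda=\lambda^{-1}\mathcal Lw_j^\lambda\to0$ in distributions as $\lambda\to\infty$. These functions are uniformly bounded, so $\int w_j^\lambda f\to0$. Hence $T$ has no atom at 0. ∎

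**Corollary 1.** For every bounded measurable set $D$ of positive area,

$$
\operatorname{area}(B_j\cap D)\longrightarrow\int_Dw_j^0(\theta)\,dx\,dy>0\qquad(\mu\to0).
$$

The area of $D\setminus\bigcup_jB_j$ tends to 0. In particular, any fixed disc meets all $\nu$ basins, and hence all their boundaries, once $\mu$ is small enough.

This is the case $\lambda=0$, $f=\mathbf 1_D$ of the Theorem. The basins are thus intermingled in an asymptotic sense. For fixed $\mu$ they are open, so they are not intermingled in the strict sense of Alexander et al. (1992).

## 5 The basin entropy

Divide a fixed square $Q$ into $K\times K$ equal boxes. Let $P_{D,i}$ be the exact fraction of the box $D$ occupied by class $i$. The classes are the basins of all the equilibria and the set of remaining points. The basin entropy of Daza et al. (2016) is

$$
S_b(\mu,K)=\frac1{K^2}\sum_D\sum_iP_{D,i}\log_{10}\frac1{P_{D,i}} .
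$$

There are finitely many classes, because the effective potential of two or more distinct positive point masses in the plane has finitely many critical points. This was proved by Hampton and Jensen (2015) for central configurations, and by Zhou (2026, Theorem 1.1) in general.

**Corollary 2.** For every $K$,

$$
\liminf_{\mu\to0}S_b(\mu,K)\ \ge\ S_0:=\frac1{\operatorname{area}Q}\int_Q\sum_jw_j^0\log_{10}\frac1{w_j^0}\,dx\,dy\ >\ 0 .
$$

Moreover, fix any $\mu_0\in(0,1)$, for example $\mu^*$. For every sufficiently large $K$, the inequality $S_b(\mu,K)>S_b(\mu_0,K)$ holds for all sufficiently small $\mu$.

*Proof.* Merging all classes other than $B_1,\dots,B_\nu$ cannot increase the entropy. By Corollary 1, the fractions of the $B_j$ converge to the box averages of the $w_j^0$, and the fraction of the merged class tends to 0. Concavity of $x\log(1/x)$ gives the lower bound. It is positive because $0<w_j^0<1$.

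For fixed $\mu_0$, the box averages of the indicator of each class converge to that indicator in $L^1(Q)$ as $K\to\infty$. There are finitely many classes, so $S_b(\mu_0,K)\to0$. It suffices to take $K$ so large that $S_b(\mu_0,K)<S_0$. ∎

Zotos and Suraj computed $S_b$ at one resolution, and Corollary 2 does not contradict their values. It shows that the global maximum they found at $\mu^*$ cannot persist under refinement of the grid.

## 6 Discussion and conclusions

We have replaced the numerical description of the basins at small $\mu$ by an exact limit law. For the CR5BP it has the following consequences as $\mu\to0$.

1. The points $L_3,L_4,L_5$ attract all but a vanishing fraction of any bounded region. The other basins and the non-converging points together occupy an area that tends to zero.
2. Each of the three basins occupies a positive limiting proportion of every disc. The local proportions are independent of the distance from the central primary and are given by the solutions of (9) with $\lambda=0$.
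3. The number of iterations is of exact order $\log(1/\mu)$ in probability, and (9) determines its limiting distribution. This is consistent with the slow convergence that Zotos and Suraj observed at small $\mu$.
4. The basin entropy has a positive lower limit, uniformly in the resolution. On fine grids it is larger for small $\mu$ than at $\mu^*$.

The same statements hold, with $\nu$ attractors, for every ring of $\nu\ge2$ equal primaries. The results are asymptotic, and we have not obtained a rate of convergence.

## 7 Future work

Corollary 1 is an asymptotic form of the Wada property. It does not decide that property at a fixed $\mu$, nor whether the non-converging set then has zero area.

The classical restricted three-body problem also has a circle of equilibria at zero mass ratio. Its triangular points do not lie on reflection axes, however, so Lemma 1 would have to be modified before the method could be applied there.
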